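\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdep}{sdepth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\seq}{seq}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\Sb}{\mathbf{s}}
\newcommand{\nb}{\mathbf{0}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\with}{\,:\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
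\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{question}[theo]{Question}
\newtheorem{construction}[theo]{Construction}

\begin{document}

\title{How hard is it to compute the Stanley depth?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the computational complexity of the Stanley depth. Deciding whether a multigraded module over $\KK[X_1,\dots,X_n]$, given by a presentation, has Stanley depth at least $d$ is complete for nondeterministic exponential time. The problem remains complete for squarefree monomial ideals given by their generators, and for quotients by edge ideals of graphs. It follows, without any unproved hypothesis, that the Stanley depth of these objects cannot be computed in polynomial time, and that neither lower nor upper bounds for it have certificates of polynomial size in general. Moreover, a singly exponential algorithm exists if and only if $\EXP=\NEXP$.
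\end{abstract}

\maketitle

\section{Introduction}

Let $R=\KK[X_1,\dots,X_n]$ be a polynomial ring over a field, with its fine grading, and let $M$ be a finitely generated $\ZZ^n$-graded $R$-module. The \emph{Stanley depth} $\sdep M$ is the largest $d$ such that $M$, as a graded vector space, splits into finitely many free modules over subrings generated by at least $d$ of the variables. It owes its name to the conjectured inequality $\sdep M\ge\depth M$, which goes back to Stanley \cite{St} and was disproved by Duval, Goeckner, Klivans and Martin \cite{DGKM}. A survey of the subject is given in \cite{H}.

It is not obvious from the definition that this number can be computed at all. For monomial ideals and their quotients, Herzog, Vladoiu and Zheng \cite{HVZ} reduced it to a search for interval partitions of a finite poset. Their method was extended to the multigraded Hilbert depth in \cite{IJ,IZ}. Herzog \cite[Question 1.65]{H} asked for an algorithm for arbitrary modules, and one was found by Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM}. All these algorithms search through the decompositions of a box with exponentially many points, so the resulting bound on the running time is doubly exponential. This leaves the following problem.

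\begin{question}\label{Q:fast}
Can the Stanley depth be computed efficiently, at least for monomial ideals and their quotients? What is the exact complexity of this task?
\end{question}

Much of the literature consists of formulas and bounds for special classes, such as edge ideals of graphs. Even if no fast algorithm exists, one may hope for a general theory which provides a short justification of the value in each given case.

\begin{question}\label{Q:short}
Does every true statement $\sdep R/I\ge d$, or every true statement $\sdep R/I<d$, have a certificate of size polynomial in the length of the list of generators of $I$?
\end{question}

The closest earlier result known to us is the recent theorem of Woodroofe \cite{W} that partitionability of simplicial complexes is $\NP$-complete. A pure complex is partitionable exactly if the Stanley depth of its face ring equals the Krull dimension \cite{HSY}, so this is a hardness result for the Stanley depth. In that problem, however, a partition is a certificate of polynomial size, and $\NP$-hardness excludes a fast algorithm only if $\mathsf{P}\ne\NP$.

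We answer both questions. Our main result, Theorem \ref{thm:main}, states that deciding whether $\sdep M\ge d$ is \emph{complete for $\NEXP$}, the class of problems solvable in nondeterministic exponential time, in each of the following cases:
\begin{itemize}
\item $M=R/I(G)$, where $I(G)$ is the edge ideal of a given graph;
\item $M$ is a squarefree monomial ideal, given by its generators;
\item $M$ is a multigraded module, given by a presentation over $\QQ$ or over a finite field.
\end{itemize}
Since $\NEXP$ is known to be strictly larger than $\NP$, there is no polynomial-time algorithm, and Question \ref{Q:short} has a negative answer. These conclusions are unconditional. The theorem also shows that the algorithms of \cite{HVZ,IKM} cannot be improved to singly exponential ones unless $\EXP=\NEXP$.

We reduce from the dependency quantified Boolean formulas of Peterson and Reif \cite{PR}. The difficulty is that an ideal with few generators cannot describe an exponentially large constraint system without also producing a great number of unwanted monomials. A Stanley decomposition must cover these too, and could use them to evade the constraints. We attach large simplices which make it possible to cover any collection of unwanted faces, and we design the constraints so that these simplices are of no use to the remaining faces. Attaching faces in order to make a complex partitionable is also the idea behind the partition extenders of Doolittle, Goeckner and Lazar \cite{DGL}, although our construction is different. We pass from quotients to ideals by a second construction, which rests on the value of the Stanley depth of the maximal ideal found by Bir\'o, Howard, Keller, Trotter and Young \cite{BHKTY}.
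\medskip

Section \ref{sec:pre} collects the notation and the results that we quote. In Section \ref{sec:graph} we encode a formula in a graph, and in Section \ref{sec:ideal} we pass from the quotient by its edge ideal to an ideal. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:app} contains the answer to Question \ref{Q:short}, an example concerning the polytope of \cite{IKM}, and some questions which remain open.

\section{Prerequisites}\label{sec:pre}

We write $[n]=\set{1,\dots,n}$. The componentwise order on $\ZZ^n$ is denoted by $\preceq$.

\begin{defi}
A \emph{Stanley decomposition} of $M$ is a finite direct sum decomposition $M=\bigoplus_i m_i\KK[Z_i]$ of graded vector spaces, where each $m_i$ is homogeneous, $Z_i$ is a set of variables, and $m_i\KK[Z_i]$ is free over $\KK[Z_i]$. The \emph{Stanley depth} of $M$ is the maximum of $\min_i|Z_i|$ over all such decompositions.
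\end{defi}

We often index the variables by a finite set $V$, and write $\Xb^F=\prod_{v\in F}X_v$ for $F\subseteq V$. For $A\subseteq B\subseteq V$, the \emph{interval} $[A,B]$ consists of all $F$ with $A\subseteq F\subseteq B$. We call $B$ its \emph{top} and $|V\setminus B|$ its \emph{codimension}. Intervals are closed under unions and intersections of their members, and
\begin{equation}\label{eq:meet}
[A,B]\cap[A',B']\ne\emptyset\quad\Longleftrightarrow\quad A\subseteq B'\ \text{ and }\ A'\subseteq B.
\end{equation}
For squarefree monomial ideals $J\subseteq I$, where $I=R$ and $J=0$ are allowed, put
\[
\cQ(I/J)=\set{F\subseteq V\with \Xb^F\in I\setminus J}.
\]
A \emph{partition} of such a family always means a partition into intervals.

\begin{propo}[{\cite[Section 2]{HVZ}}]\label{prop:hvz}
We have $\sdep I/J\ge d$ if and only if $\cQ(I/J)$ has a partition in which every top has at least $d$ elements. In particular, $\sdep I/J$ does not depend on $\KK$.
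\end{propo}

The \emph{edge ideal} $I(G)$ of a simple graph $G$ on $V$ is generated by the products $X_vX_w$ over all edges $vw$. Thus $\cQ(R/I(G))$ consists of the independent sets of $G$, which we call the \emph{faces} of $G$.

\begin{propo}[\cite{BHKTY}]\label{prop:biro}
The nonempty subsets of a set with $s\ge1$ elements have a partition in which every top has at least $\lceil s/2\rceil$ elements.
\end{propo}

For general modules we use the following form of the results of \cite{IKM}. It is obtained by combining \cite[Propositions 2.3, 2.4 and 2.6]{IKM} with the proof of \cite[Theorem 3.4]{IKM}.

\begin{propo}\label{prop:ikm}
Suppose that $M$ has a presentation whose generators and relations have degrees in the box $\set{\ab\with\nb\preceq\ab\preceq\gb}$. Then $\sdep M\ge d$ if and only if there are finitely many triples $(\Sb_i,Z_i,m_i)$ with
\[
\nb\preceq\Sb_i\preceq\gb,\qquad \set{j\with(\Sb_i)_j=g_j}\subseteq Z_i\subseteq[n],\qquad |Z_i|\ge d,\qquad m_i\in M_{\Sb_i},
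\]
such that for every $\ab$ in the box the elements $\Xb^{\ab-\Sb_i}m_i$, taken over all $i$ with $\Sb_i\preceq\ab$ and $\supp(\ab-\Sb_i)\subseteq Z_i$, form a basis of $M_\ab$.
\end{propo}

For the notions from complexity theory we refer to \cite{AB}. The classes $\EXP$ and $\NEXP$ consist of the problems which can be solved on inputs of length $\ell$ in deterministic, respectively nondeterministic, time $2^{\ell^{O(1)}}$. Hardness and completeness refer to polynomial-time many-one reductions. One has $\NP\subseteq\PSPACE\subseteq\EXP\subseteq\NEXP$, and $\NP\ne\NEXP$ by the nondeterministic time hierarchy theorem.

\begin{defi}
A \emph{dependency quantified Boolean formula} $\Phi$, or simply a \emph{formula}, consists of an integer $k\ge1$ written in unary, subsets $D_1,\dots,D_m\subseteq[k]$, and a finite list of clauses. Each clause is a disjunction of conditions of the form $a_i=b$ or $f_j=b$, with $i\in[k]$, $j\in[m]$ and $b\in\set{0,1}$.

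The elements $\ab\in\set{0,1}^k$ are called \emph{addresses}. The formula is \emph{true} if there are functions $f_1,\dots,f_m\colon\set{0,1}^k\to\set{0,1}$ such that $f_j$ depends only on the coordinates in $D_j$, and every clause holds at every address.
\end{defi}

\begin{theo}[\cite{PR,PRA}]\label{thm:dqbf}
Deciding whether a formula is true is $\NEXP$-complete.
\end{theo}

This result is often stated with an arbitrary Boolean expression in place of the clauses. One obtains clauses in the usual way, by introducing for each subexpression a new function which may depend on all coordinates. We always assume that no clause contains two opposite conditions, since such a clause may be deleted.

\section{How does a graph encode a formula?}\label{sec:graph}

Throughout this section we fix a formula $\Phi$. We first translate its truth into the possibility of choosing certain intervals disjointly. Then we construct a graph whose partitions are forced to make such a choice.

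\begin{construction}\label{const:sites}
A \emph{literal} is a pair $\ell=(j,b)$ with $j\in[m]$ and $b\in\set{0,1}$. It stands for the condition $f_j=b$. We introduce \emph{tests} $\gamma$ of two kinds, each with a set $A_\gamma$ of addresses and a set $L_\gamma$ of literals.
\begin{enumerate}
\item Every clause is a test $\gamma$. Here $A_\gamma$ consists of the addresses at which all conditions $a_i=b$ of the clause fail, and $L_\gamma$ consists of the literals in the clause.
\item Every triple $e=(j,i,b)$ with $i\in[k]\setminus D_j$ and $b\in\set{0,1}$ gives two tests $(e,0)$ and $(e,1)$, with
\begin{align*}
A_{(e,0)}&=\set{\ab\with a_i=0}, & L_{(e,0)}&=\set{(j,b)},\\
A_{(e,1)}&=\set{\ab\with a_i=1}, & L_{(e,1)}&=\set{(j,1-b)}.
\end{align*}
\end{enumerate}
A \emph{site} is either a test or an index $j\in[m]$. We put $A_j=\set{0,1}^k$. Thus $A_t$ is a nonempty subcube for every site $t$, and each $L_\gamma$ contains at most one literal for each $j$.

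Let $s$ be the number of sites plus two. Let $N$ be a set of \emph{labels} consisting of all tests, a label $\lambda_\ell$ for each literal, a label $\tau_e$ for each triple $e$ as above, and $s+1$ padding labels. To each site $t$ we assign a subset $N_t\subseteq N$:
\begin{itemize}
\item $N_j$ contains $\lambda_{(j,0)}$, $\lambda_{(j,1)}$ and all tests;
\item $N_\gamma$ contains $\gamma$, the labels $\lambda_\ell$ with $\ell\in L_\gamma$, and also $\tau_e$ if $\gamma$ is $(e,0)$ or $(e,1)$.
\end{itemize}
The remaining elements of $N_t$ are padding labels, chosen so that $|N_t|=s$.

Each site $t$ has a list of \emph{options}, and options of different sites are regarded as different. An option $o$ comes with subsets $C_o\subseteq N_t$ and $B_o\subseteq[k]$, as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
site & option & $C_o$ & $B_o$\\ \hline
$j$ & a value $b\in\set{0,1}$ & $\set{\lambda_{(j,1-b)}}$ & $[k]$\\
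any test $\gamma$ & a literal $\ell\in L_\gamma$ & $\set{\gamma,\lambda_\ell}$ & $[k]$\\
$(e,0)$ or $(e,1)$, $e=(j,i,b)$ & the token & $\set{\tau_e}$ & $[k]\setminus\set{i}$
\end{tabular}
\end{center}
Note that
\begin{equation}\label{eq:determined}
\text{an address in $A_t$ is determined by its coordinates in $B_o$.}
\end{equation}

Finally, take new elements $x_{i,0},x_{i,1}$ for $i\in[k]$, and $\mu_t$ for each site $t$. For $\ab\in A_t$ and an option $o$ of $t$, put
\begin{align*}
H(t,\ab)&=\set{x_{i,a_i}\with i\in[k]}\cup N_t\cup\set{\mu_t},\\
C(o,\ab)&=\set{x_{i,a_i}\with i\in B_o}\cup C_o.
\end{align*}
A \emph{selection} chooses, for every pair $(t,\ab)$ with $\ab\in A_t$, one option $o$ of $t$, in such a way that the resulting intervals $[C(o,\ab),H(t,\ab)]$ are pairwise disjoint.
\end{construction}

\begin{lemma}\label{lem:clash}
Let $(t,\ab)\ne(t',\ab')$, and let $o$ and $o'$ be options of $t$ and $t'$. The intervals $[C(o,\ab),H(t,\ab)]$ and $[C(o',\ab'),H(t',\ab')]$ meet if and only if, possibly after exchanging them, one of the following holds:
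\begin{enumerate}
\item $\ab=\ab'$, the option $o$ is the value $b$ of a site $j$, and $o'$ is the literal $(j,1-b)$ of a test;
\item $t=(e,0)$ and $t'=(e,1)$ for some $e=(j,i,b)$, both options are the token, and $\ab$ and $\ab'$ differ exactly in the coordinate $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:meet}, the intervals meet if and only if $C(o,\ab)\subseteq H(t',\ab')$ and $C(o',\ab')\subseteq H(t,\ab)$. Both inclusions hold in the cases (1) and (2). Conversely, assume that they hold.

Suppose first that $o$ is the value $b$ of a site $j$. The first inclusion gives $\ab=\ab'$, hence $t'\ne j$, and it gives $\lambda_{(j,1-b)}\in N_{t'}$. So $t'$ is a test with $(j,1-b)\in L_{t'}$. By the second inclusion $C_{o'}\subseteq N_j$, so $o'$ is a literal involving $j$. The only such literal in $L_{t'}$ is $(j,1-b)$, and we are in case (1).

By symmetry we may now assume that $t$ and $t'$ are tests. If $o$ were a literal, then the first inclusion would give $\ab=\ab'$ and $t\in N_{t'}$, that is, $t=t'$. This is excluded, and the same applies to $o'$. Hence both options are the token. The inclusions show that $t$ and $t'$ belong to the same triple $e=(j,i,b)$, and that $\ab$ and $\ab'$ agree outside $i$. If $t=t'$, then also $a_i=a_i'$, which is excluded. So we are in case (2).
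\end{proof}

\begin{propo}\label{prop:selection}
A selection exists if and only if $\Phi$ is true.
\end{propo}

\begin{proof}
Let $f_1,\dots,f_m$ witness that $\Phi$ is true. At $(j,\ab)$ choose the value $f_j(\ab)$. At $(\gamma,\ab)$ choose a literal of $L_\gamma$ which holds at $\ab$, if there is one. For a clause there always is, by the definition of $A_\gamma$. Otherwise choose the token. Case (1) of Lemma \ref{lem:clash} does not occur, since all chosen literals hold. In case (2) we would have $f_j(\ab)=1-b$ and $f_j(\ab')=b$, although $f_j$ does not depend on the coordinate $i$. So we have a selection.

Conversely, given a selection, let $f_j(\ab)$ be the value chosen at $(j,\ab)$. By case (1) of the lemma, a literal chosen at $(\gamma,\ab)$ holds at $\ab$. The only options of a clause are its literals, so each clause $\gamma$ holds on $A_\gamma$. It holds outside $A_\gamma$ by definition.

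Now let $i\notin D_j$, and let $\ab,\ab'$ differ only in the coordinate $i$, with $a_i=0$. Put $b=1-f_j(\ab)$ and $e=(j,i,b)$. The literal of $(e,0)$ fails at $\ab$, so the token is chosen there. By case (2), the literal $(j,1-b)$ is chosen for $(e,1)$ at $\ab'$. Hence $f_j(\ab')=1-b=f_j(\ab)$. Therefore $f_j$ depends only on the coordinates in $D_j$.
\end{proof}

\begin{ex}
Let $k=m=1$, and take the two clauses
\[
(a_1=1)\vee(f_1=0),\qquad (a_1=0)\vee(f_1=1).
\]
Each has a single option, and together they force the site $1$ to choose the value $0$ at the address $0$ and the value $1$ at the address $1$. If $D_1=\set{1}$, this is a selection. If $D_1=\emptyset$, then the two tests of the triple $e=(1,1,1)$ cannot choose their literals. Both need the token, and their intervals meet in $\set{\tau_e}$. This reflects the fact that a constant function cannot satisfy both clauses.
\end{ex}

Next we construct the graph. Its vertices will correspond to sites, options and labels. The addresses appear only implicitly, as independent sets.

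\begin{construction}\label{const:graph}
Put $d=k+s+2$. The elements of
\[
P=\set{x_{i,b}\with i\in[k],\ b\in\set{0,1}}\cup N
\]
are called \emph{plain} vertices. For a site $t$, let $P_t\subseteq P$ consist of $N_t$ and all $x_{i,a_i}$ with $i\in[k]$ and $\ab\in A_t$. The graph $G_0$ has as vertices the plain vertices, the $\mu_t$, and one new vertex $u_o$ for every option $o$. Its edges are the following.
\begin{enumerate}
\item The vertex $x_{i,0}$ is joined to $x_{i,1}$, for each $i$.
\item If $o$ is an option of $t$, then $u_o$ is joined to all vertices in $P\setminus P_t$. So is $\mu_t$, for every site $t$.
\item Any two vertices outside $P$ are joined, except for the pairs $\set{\mu_t,u_o}$ in which $o$ is an option of $t$.
\end{enumerate}
For an option $o$ of $t$ and $\ab\in A_t$, put $T(o,\ab)=H(t,\ab)\cup\set{u_o}$. This is a face of $G_0$ with $d$ elements. Since $A_t$ is a subcube, every face of $G_0$ containing $u_o$ lies in some $T(o,\ab)$. Similarly, every face containing $\mu_t$ but no $u_o$ lies in some $H(t,\ab)$.

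A face of $G_0$ is called \emph{critical} if it contains a set of the form $H(t,\ab)$ or $C(o,\ab)\cup\set{u_o}$. Let $\cE$ be the family consisting of the following sets of vertices:
\begin{itemize}
\item the set $P$;
\item the sets $(P\setminus Z)\cup\set{\mu_t}$, where $Z=\set{\nu}$ with $\nu\in N_t$, or $Z=\set{x_{i,0},x_{i,1}}$ with $i\in[k]$;
\item the sets $(P\setminus Z)\cup\set{\mu_t,u_o}$, where $o$ is an option of $t$, and $Z=\set{\nu}$ with $\nu\in C_o$, or $Z=\set{x_{i,0},x_{i,1}}$ with $i\in B_o$.
\end{itemize}
The graph $G=G_\Phi$ is obtained from $G_0$ by adding, for each $E\in\cE$, an independent set $W_E$ of $2d$ new vertices. Every vertex of $W_E$ is joined to all vertices of $G_0$ outside $E$, and to all vertices of $W_{E'}$ for $E'\ne E$.
\end{construction}

Both $G$ and $d$ can be computed from $\Phi$ in polynomial time. The faces of $G$ are the faces of $G_0$, together with the sets $F\cup W'$ in which $F\subseteq E$ is a face of $G_0$ and $\emptyset\ne W'\subseteq W_E$, for some $E\in\cE$.

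\begin{lemma}\label{lem:critical}
\begin{enumerate}
\item The critical faces are the sets $H(t,\ab)$ and the members of the intervals $[C(o,\ab)\cup\set{u_o},T(o,\ab)]$. These intervals are pairwise disjoint.
\item A face of $G_0$ is contained in a member of $\cE$ if and only if it is not critical.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A face containing $C(o,\ab)\cup\set{u_o}$ lies in some $T(o,\ab')$, and $\ab'=\ab$ by \eqref{eq:determined}. In particular, it determines $o$ and $\ab$. A face of $G_0$ properly containing $H(t,\ab)$ equals $T(o,\ab)$ for an option $o$ of $t$.

(2) Let $E\in\cE$. If $\mu_t\in E$, then the omitted set $Z$ meets every $H(t,\ab)$. If $u_o\in E$, then $Z$ meets every $C(o,\ab)$. So $E$ contains no critical face.

Conversely, let $F$ be a face which is not critical. If $F\subseteq P$, we are done. If $u_o\in F$, then $F\subseteq T(o,\ab)$ for some $\ab$, and $F$ misses an element of $C(o,\ab)$. Thus it misses a label in $C_o$, or both $x_{i,0}$ and $x_{i,1}$ for some $i\in B_o$. So it lies in a set of the third kind. Otherwise $F$ is a proper subset of some $H(t,\ab)$ and contains $\mu_t$, so it lies in a set of the second kind.
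\end{proof}

\begin{theo}\label{thm:graph}
With the notation of Construction \ref{const:graph}, we have $\sdep R/I(G)\ge d$ if and only if $\Phi$ is true.
\end{theo}

\begin{proof}
By Propositions \ref{prop:hvz} and \ref{prop:selection}, we have to show that a selection exists if and only if the faces of $G$ have a partition whose tops have at least $d$ elements.

Suppose that a selection is given. For each site $t$, each option $o$ of $t$ and each $\ab\in A_t$, take the interval
\[
\begin{cases}
[C(o,\ab),T(o,\ab)] & \text{if $o$ is chosen at $(t,\ab)$,}\\
[C(o,\ab)\cup\set{u_o},T(o,\ab)] & \text{otherwise.}
\end{cases}
\]
The first of these is the disjoint union of the second one and $[C(o,\ab),H(t,\ab)]$, whose members contain no vertex $u_{o'}$. By Lemma \ref{lem:critical}(1) and the definition of a selection, the intervals we have taken are pairwise disjoint and cover all critical faces.

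For every face $F$ of $G_0$ which is still uncovered, choose $E\in\cE$ with $F\subseteq E$, using Lemma \ref{lem:critical}(2), and take the interval $[F,F\cup W_E]$. What remains is a disjoint union of families
\[
\set{F\cup W'\with\emptyset\ne W'\subseteq W_E},
\]
for certain pairs $(F,E)$. Since $|W_E|=2d$, Proposition \ref{prop:biro} partitions each of them into intervals whose tops have at least $d$ elements. This completes the partition.

Conversely, suppose that such a partition is given. Consider an interval containing a critical face. By Lemma \ref{lem:critical}(2), its top contains no vertex of any $W_E$. So the top is a critical face with at least $d$ elements, and hence it is one of the sets $T(o,\ab)$. It follows that the interval containing $C(o,\ab)\cup\set{u_o}$ has top $T(o,\ab)$. It also follows that the interval containing $H(t,\ab)$ has top $T(o,\ab)$ for some option $o$ of $t$. We choose this option at $(t,\ab)$.

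Two intervals of a partition with the same top are equal. Hence, for the chosen option $o$, a single interval contains both $H(t,\ab)$ and $C(o,\ab)\cup\set{u_o}$. It contains their intersection $C(o,\ab)$, and therefore all of $[C(o,\ab),H(t,\ab)]$. Different pairs $(t,\ab)$ lead to different tops, and thus to disjoint intervals. So our choices form a selection.
\end{proof}

\section{A reduction from quotients to ideals}\label{sec:ideal}

We now remove the denominator of $R/I(G)$, one monomial at a time. New variables are added at each step, so it is convenient to work with codimensions. We say that a quotient $I/J$ of squarefree monomial ideals is \emph{$c$-decomposable} if $\cQ(I/J)$ has a partition into intervals of codimension at most $c$. By Proposition \ref{prop:hvz}, this means that $\sdep I/J\ge|V|-c$.

\begin{propo}\label{prop:step}
Let $J\subseteq I\subseteq R$ be squarefree monomial ideals, and let $q\in I$ be a squarefree monomial. Suppose that $J:q$ is a proper ideal generated by $h$ pairwise coprime monomials, where $0\le h\le c$. Put $p=c-h$ and $R'=R[Z,Y_0,\dots,Y_{2p}]$, and let
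\[
I'=ZY_0\,IR'+q\,(Y_0,\dots,Y_{2p})+JR'.
\]
Then $I'/JR'$ is $c$-decomposable if and only if $I/(J+(q))$ is $c$-decomposable.
\end{propo}

\begin{proof}
Let $z,y_0,\dots,y_{2p}$ index the new variables, and put $Y=\set{y_0,\dots,y_{2p}}$ and $\cQ'=\cQ(I'/JR')$. Write $q=\Xb^Q$, and let $S_1,\dots,S_h$ be the supports of the generators of $J:q$. These sets are nonempty, pairwise disjoint, and disjoint from $Q$. A set $F$ with $Q\subseteq F\subseteq V$ satisfies $\Xb^F\notin J$ if and only if it contains none of the $S_l$. Let $\mathcal{F}$ be the family of these sets $F$. The members of $\cQ'$ are of two kinds:
\begin{enumerate}
\item[(i)] the sets $F\cup Y'\cup Z'$ with $F\in\mathcal{F}$, $\emptyset\ne Y'\subseteq Y$ and $Z'\subseteq\set{z}$;
\item[(ii)] the sets $F\cup\set{z,y_0}\cup Y'$ with $F\in\cQ(I/(J+(q)))$ and $Y'\subseteq Y\setminus\set{y_0}$.
\end{enumerate}

Suppose that $I/(J+(q))$ is $c$-decomposable. Then the sets of kind (ii) have a partition of codimension at most $c$. The proper subsets of a set $S=\set{v_1,\dots,v_r}$ are partitioned by the intervals $[\set{v_1,\dots,v_{i-1}},S\setminus\set{v_i}]$ for $1\le i\le r$. Taking products over $S_1,\dots,S_h$, we obtain a partition of $\mathcal{F}$ into intervals of codimension $h$ in $V$. By Proposition \ref{prop:biro}, the nonempty subsets of $Y$ have a partition of codimension at most $p$ in $Y$. Taking products once more, we partition the sets of kind (i) with codimension at most $h+p=c$.

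Conversely, fix a partition of $\cQ'$ of codimension at most $c$. We claim that for every $F\in\mathcal{F}$ the sets $F\cup\set{y_0}$ and $F\cup\set{y_0,z}$ lie in the same interval.

The $2p+1$ sets $F\cup\set{y_i}$ lie in different intervals, because the intersection of any two of them is $F\notin\cQ'$. Let $B_i$ be the top of the interval containing $F\cup\set{y_i}$. For $i\ne l$, the set $F\cup\set{y_i,y_l}$ cannot belong to both intervals, so $y_l\notin B_i$ or $y_i\notin B_l$. Hence
\[
\sum_{i=0}^{2p}|Y\setminus B_i|\ge\binom{2p+1}{2}=(2p+1)p.
\]
Moreover, $B_i\cap V\in\mathcal{F}$, so each $B_i$ misses at least $h$ elements of $V$. These omissions already contribute $(2p+1)(p+h)=(2p+1)c$ to the sum of the codimensions of the $2p+1$ intervals. No further element can be missing from any $B_i$. In particular $z\in B_0$, which proves the claim.

For $F\subseteq V$ we have $F\cup\set{z,y_0}\in\cQ'$ if and only if $F\in\cQ(I/J)$. For an interval $[A,B]$ of our partition, the family of all $F\subseteq V$ with $F\cup\set{z,y_0}\in[A,B]$ is either empty or equal to $[A\cap V,B\cap V]$. So we obtain a partition of $\cQ(I/J)$ of codimension at most $c$.

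Suppose that one of its intervals $[A\cap V,B\cap V]$ contains a set $F\in\mathcal{F}$. By the claim, $F\cup\set{y_0}\in[A,B]$, so $z\notin A$. Then $A$ is of kind (i), and $Q\subseteq A$. Thus each interval of the partition of $\cQ(I/J)$ is contained in $\mathcal{F}$ or disjoint from it. The intervals disjoint from $\mathcal{F}$ form the required partition of $\cQ(I/(J+(q)))$.
\end{proof}

In order to iterate this step, we need a suitable sequence of generators of $I(G)$. They are not required to be minimal generators.

\begin{lemma}\label{lem:sequence}
Let $G$ and $d$ be as in Construction \ref{const:graph}, let $V$ be the vertex set of $G$, and put $c=|V|-d$. One can compute in polynomial time a sequence $q_1,\dots,q_r$ of squarefree monomials generating $I(G)$ such that each $(q_1,\dots,q_{j-1}):q_j$ is a proper ideal generated by at most $c$ pairwise coprime monomials.
\end{lemma}

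\begin{proof}
Call the vertices in $V\setminus P$ \emph{control vertices}. For $U\subseteq V$ we define recursively a sequence $\seq(U)$ of squarefree monomials in the variables of $U$, which generates the edge ideal of the induced subgraph $G[U]$.
\begin{enumerate}
\item[(a)] Suppose that no control vertex in $U$ has a neighbor in $U$. Then all edges of $G[U]$ are of the form $x_{i,0}x_{i,1}$, so they are pairwise disjoint. Let $\seq(U)$ list the corresponding monomials.
\item[(b)] Otherwise, choose a control vertex $v\in U$ whose neighbors in $U$ are $v_1,\dots,v_p$ with $p\ge1$. Put $U'=U\setminus\set{v,v_1,\dots,v_p}$, and let $\seq(U)$ be the concatenation
\[
X_vX_{v_1},\ \dots,\ X_vX_{v_p},\qquad X_v\cdot\seq(U'),\qquad \seq(U\setminus\set{v}).
\]
\end{enumerate}

By the \emph{colon} of a term we mean the ideal generated by the preceding terms, divided by that term. In case (b) the colons are as follows.
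\begin{itemize}
\item The colon of $X_vX_{v_l}$ is $(X_{v_1},\dots,X_{v_{l-1}})$.
\item If $q$ has colon $\mathfrak{a}$ in $\seq(U')$, then $X_vq$ has colon $(X_{v_1},\dots,X_{v_p})+\mathfrak{a}$.
\item If $q$ has colon $\mathfrak{a}$ in $\seq(U\setminus\set{v})$, then it has colon $(X_v)+\mathfrak{a}$ in $\seq(U)$.
\end{itemize}
For the last statement, note that the first two groups of terms generate $X_v\cdot(I(G[U]):X_v)$, and that $q\in I(G[U])$ is not divisible by $X_v$. By induction, every colon is a proper ideal generated by pairwise coprime monomials in the variables of $U$.

To count these generators, let $F\subseteq U$ be an independent set of control vertices. Let $\alpha_U(F)$ be the largest size of an independent set of plain vertices in $U$ which have no neighbor in $F$. Let $\beta(U)$ be the minimum of $|F|+\alpha_U(F)$ over all such $F$, including the empty set. We claim that the number $h$ of generators of any colon in $\seq(U)$ satisfies
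\begin{equation}\label{eq:height}
h\le|U|-\beta(U)-1.
\end{equation}
In case (a), if there are $e$ edges, then $h\le e-1$ and $\beta(U)\le\alpha_U(\emptyset)\le|U|-e$. In case (b) we have
\[
\beta(U)\le\beta(U')+1\le|U|-p\qquad\text{and}\qquad\beta(U)\le\beta(U\setminus\set{v}).
\]
By induction, the terms in the three groups satisfy, respectively,
\[
h\le p-1,\qquad h\le p+|U'|-\beta(U')-1,\qquad h\le|U|-\beta(U\setminus\set{v})-1.
\]
Since $p+|U'|=|U|-1$, each of these implies \eqref{eq:height}.

Next we check that $\beta(V)\ge k+s+1=d-1$. Let $F$ be an independent set of control vertices, and recall that $|N|\ge s+1$.
\begin{itemize}
\item If $F=\emptyset$, then $\alpha_V(F)=k+|N|\ge k+s+1$.
\item If $\emptyset\ne F\subseteq W_E$, then $\alpha_V(F)\ge k+|N|-1\ge k+s$.
\item If $F$ is a nonempty subset of $G_0$, then its vertices belong to a single site $t$. The available plain vertices are those of $P_t$, so $\alpha_V(F)=k+s$.
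\item If $F$ meets both $G_0$ and some $W_E$, then $|F|\ge2$. The available plain vertices form a set $P_t\setminus Z$ with $Z$ as in the definition of $\cE$, so $\alpha_V(F)\ge k+s-1$.
\end{itemize}
In every case $|F|+\alpha_V(F)\ge d-1$. Hence \eqref{eq:height} gives $h\le|V|-d=c$ for the sequence $\seq(V)$.

It remains to bound the recursion. Along any of its branches, consider the vertices $v$ at which we pass from $U$ to $U'$. They form an independent set of control vertices. This set contains at most two vertices of $G_0$, and it meets at most one $W_E$. It contains at most one vertex of that $W_E$, because all vertices of $W_E$ have the same neighbors, and these are absent from $U'$ once one vertex of $W_E$ has been chosen. So each branch passes from $U$ to $U'$ at most three times. As each branch has length at most $|V|$, the recursion has polynomial size.
\end{proof}

\begin{theo}\label{thm:ideal}
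From a formula $\Phi$ one can compute, in polynomial time, generators of a squarefree monomial ideal $I$ and an integer $d'$ such that $\sdep I\ge d'$ if and only if $\Phi$ is true.
\end{theo}

\begin{proof}
Take $c$ and $q_1,\dots,q_r$ from Lemma \ref{lem:sequence}, and put $J_j=(q_1,\dots,q_j)$. We use the same notation for the extensions of these ideals to larger polynomial rings. Start with $I_r=R$. By Theorem \ref{thm:graph}, the quotient $I_r/J_r$ is $c$-decomposable if and only if $\Phi$ is true.

Given $I_j\supseteq J_j$, apply Proposition \ref{prop:step} with $I=I_j$, $J=J_{j-1}$ and $q=q_j$. We obtain an ideal $I_{j-1}\supseteq J_{j-1}$ in a larger ring, such that $I_{j-1}/J_{j-1}$ is $c$-decomposable if and only if $I_j/J_j$ is. Each step adds at most $2c+2$ variables and at most $2c+1+r$ generators. After $r$ steps the denominator is $J_0=0$. If the final ring has $n'$ variables, then $I=I_0$ and $d'=n'-c$ have the required property.
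\end{proof}

\section{The complexity of the Stanley depth of a module}\label{sec:main}

A \emph{presentation} of a multigraded module is given by the degrees of the generators and the relations, written in binary, together with the matrix of scalar coefficients. The monomials in the presentation matrix are determined by these data. We can now prove the main result.

\begin{theo}\label{thm:main}
Each of the following problems is $\NEXP$-complete.
\begin{enumerate}
\item[(a)] Given a graph $G$ and an integer $d$, decide whether $\sdep R/I(G)\ge d$.
\item[(b)] Given the generators of a squarefree monomial ideal $I$ and an integer $d$, decide whether $\sdep I\ge d$.
\item[(c)] Given a presentation of a multigraded module $M$ and an integer $d$, decide whether $\sdep M\ge d$.
\end{enumerate}
In {\rm(a)} and {\rm(b)} the field $\KK$ is arbitrary. In {\rm(c)} it is $\QQ$ or a fixed finite field.
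\end{theo}

\begin{proof}
Problems (a) and (b) are $\NEXP$-hard by Theorems \ref{thm:dqbf}, \ref{thm:graph} and \ref{thm:ideal}. Since the edges of $G$ give a presentation of $R/I(G)$, problem (c) is $\NEXP$-hard as well. Problems (a) and (b) lie in $\NEXP$, because one can guess and check a partition as in Proposition \ref{prop:hvz}.

Consider an instance of (c) of length $\ell$, with $p$ generators. After a shift, all degrees in the presentation lie in a box $\set{\ab\with\nb\preceq\ab\preceq\gb}$ with $B\le2^{O(\ell)}$ points. The space $M_\ab$ is the span of the generators of degree $\preceq\ab$, modulo the coefficient vectors of the relations of degree $\preceq\ab$. Multiplication by a monomial is induced by the inclusion of these spans.

We guess triples $(\Sb_i,Z_i,m_i)$ as in Proposition \ref{prop:ikm}. At most $\dim M_\ab\le p$ of them have $\Sb_i=\ab$, so there are at most $pB$ in total. Each $m_i$ is represented by at most $p$ coefficients. If $\KK$ is finite, this guess has exponential size.

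Let $\KK=\QQ$, and fix the pairs $(\Sb_i,Z_i)$ of a solution. As in \cite[Theorem 3.4]{IKM}, the basis conditions say that a product of $B$ determinants of order at most $p$ does not vanish. This product is a nonzero polynomial of degree at most $pB$ in the coefficients of the $m_i$. It is therefore nonzero at some point with coordinates in $\set{0,1,\dots,pB}$. So it suffices to guess such coordinates, and the guess again has exponential size.

In both cases the guess is verified by linear algebra in each of the $B$ degrees, which takes exponential time.
\end{proof}

\begin{rema}
\begin{enumerate}
\item Arbitrary monomial ideals and their quotients have presentations of polynomial size, and their Stanley depth is independent of the field \cite{HVZ}. Hence the problem is $\NEXP$-complete for these classes too.
\item For $I$ and $R/I$, the Stanley depth equals the multigraded Hilbert depth; see \cite[Remark 3.5]{IKM}. So the invariant computed in \cite{IJ,IZ} is also $\NEXP$-hard.
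\end{enumerate}
\end{rema}

\section{Applications and Examples}\label{sec:app}

\subsection{Lower bounds for algorithms and certificates}
Theorem \ref{thm:main} gives the following answers to Questions \ref{Q:fast} and \ref{Q:short}. A \emph{certificate} is any string from which a fixed polynomial-time algorithm can verify the statement in question.

\begin{coro}\label{cor:lower}
The following hold for each of the three classes of inputs in Theorem \ref{thm:main}, where $\ell$ denotes the length of the input.
\begin{enumerate}
\item There is an $\varepsilon>0$ such that no algorithm computes the Stanley depth in time $O(2^{\ell^\varepsilon})$.
\item There is no system of certificates of polynomial size for all true statements $\sdep M\ge d$. The same holds for the true statements $\sdep M<d$.
\item The Stanley depth can be computed in time $2^{\ell^{O(1)}}$ if and only if $\EXP=\NEXP$. It can be computed in polynomial space if and only if $\PSPACE=\NEXP$.
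\end{enumerate}
\end{coro}

\begin{proof}
(1) By the time hierarchy theorem, some problem in $\EXP$ cannot be solved in time $O(2^\ell)$. It reduces to our problem in time $O(\ell^\kappa)$ for some $\kappa$. Any $\varepsilon<1/\kappa$ has the stated property.

(2) Certificates of the first kind would give $\NEXP\subseteq\NP$, which is false. Certificates of the second kind would put the complement of every problem in $\NEXP$ into $\NP\subseteq\EXP$. Since $\EXP$ is closed under complements, this would give $\NEXP=\EXP$, and then again $\NEXP\subseteq\NP$.

(3) Computing the Stanley depth amounts to solving the decision problem for $d=0,\dots,n$, so this follows from completeness.
\end{proof}

\begin{rema}
By Hochster's formula, the multigraded Betti numbers of a squarefree monomial ideal are determined by the ranks of exponentially large matrices whose entries are computable in polynomial time. Over $\QQ$ or a finite field, the parallel rank algorithm of Mulmuley \cite{Mu} computes such ranks in polynomial space. Thus the depth can be computed in polynomial space, and the Stanley depth is strictly harder unless $\PSPACE=\NEXP$.
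\end{rema}

\subsection{Rational points in the polytope of Stanley decompositions}
Assume that $\KK$ is infinite. In \cite[Section 5.2]{IKM} the inequality $\sdep M\ge d$ is shown to be equivalent to the existence of a lattice point in a certain polytope. The polytope for $M\oplus M$ is obtained from that for $M$ by doubling all right-hand sides. Our construction gives explicit cyclic modules for which the polytope has rational points but no lattice point. Examples in which the Stanley depth increases upon adding a free summand were found in \cite{IZ}.

\begin{ex}
Let $k=1$, $m=2$ and $D_1=D_2=\set{1}$, and let $\Phi$ consist of the four clauses $(f_1=b_1)\vee(f_2=b_2)$ with $b_1,b_2\in\set{0,1}$. Let $M=R/I(G_\Phi)$. Since $\Phi$ is false, $\sdep M<d$. We show that
\[
\sdep(M\oplus M)\ge d>\sdep M.
\]

Every site has exactly two options. For every option $o$ and address $\ab$, take both intervals $[C(o,\ab),T(o,\ab)]$ and $[C(o,\ab)\cup\set{u_o},T(o,\ab)]$. They cover every critical face exactly twice.

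No face lies in three of the intervals $[C(o,\ab),H(t,\ab)]$. Indeed, by Lemma \ref{lem:clash}, intervals belonging to different pairs $(t,\ab)$ meet only if one site is an index $j$ and the other is a test. So two of the three intervals would belong to the same pair, and the third would meet both. This is impossible, because in case (1) of the lemma each of the two options determines the other.

Hence every face of $G_0$ which is not critical is covered at most twice. As in the proof of Theorem \ref{thm:graph}, we add intervals $[F,F\cup W_E]$ and partitions from Proposition \ref{prop:biro} until every face of $G$ is covered exactly twice. Let $[A_i,B_i]$ be the resulting intervals, and choose pairwise linearly independent vectors $e_i\in\KK^2$. Then the spaces $\Xb^{A_i}e_i\,\KK[X_v\with v\in B_i]$ form a Stanley decomposition of $M\oplus M$, and $|B_i|\ge d$ for all $i$.
\end{ex}

\subsection{Open questions}
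Our reductions only distinguish $\sdep M\ge d$ from $\sdep M<d$, and they do not produce Cohen--Macaulay modules. Moreover, the ideals of Theorem \ref{thm:ideal} are not generated by quadrics. The following problems are therefore not settled here.

\begin{question}
How hard is it to approximate the Stanley depth within a constant factor?
\end{question}

\begin{question}
Does the problem remain $\NEXP$-complete for Cohen--Macaulay quotients $R/I$? Is it $\NEXP$-complete for the edge ideals $I(G)$ themselves?
\end{question}

\end{document}
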